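\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ae}{\cA_\eta}
\newcommand{\Abar}{\overline{\cA}_\eta}
\newcommand{\Aflat}{\cA^\flat_\eta}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\BrTens}{\mathbf{BrTens}}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\Vect}{\mathrm{Vect}}
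\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\colim}{colim}

\title{A short proof of the dualizability criteria for the unit inclusion in a braided tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha\"ioun determined when the unit inclusion of a braided tensor category $\cV$, seen as an oplax arrow in $\BrTens$, is 2-dualizable, non-compact-3-dualizable and 3-dualizable. We give a simpler proof of his theorem.

The bimodules that occur all start at the unit algebra of a monoidal 2-category. This makes their snake identities automatic, and no half-braiding has to be computed. A cancellation argument then leaves only two functors to examine, the unit and the tensor product of $\cV$. This reduction holds for every $\cV$.
\end{abstract}

\setcounter{tocdepth}{2}
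\tableofcontents

\section{Introduction}

Witten--Reshetikhin--Turaev theories and their non-semisimple variants are expected to be boundary conditions for 4-dimensional field theories. Under the Cobordism Hypothesis, such a boundary condition should come from a single 1-morphism, the one induced by the unit $\eta:\Vect\to\cV$ of a braided tensor category. Ha\"ioun \cite{Hai} proved the dualizability criteria that this picture requires. They only mention the unit object of $\cV$ and duals in $\cV$, whereas his proof follows the braiding and the compact-projective objects through several relative tensor products. This raises a question:
\begin{center}
\emph{Can the criteria be obtained without these computations?}
\end{center}
We show that they can.

\subsection*{Context}

We work in the Morita 4-category $\BrTens$ of locally presentable braided tensor categories \cite{Hau,JFS,BJS}. The functor $\eta$ defines a 1-morphism $\Ae:\Vect\to\cV$, hence an object $\Aflat$ of the oplax arrow category $\BrTens^\to$. Johnson-Freyd and Scheimbauer \cite{JFS} split the dualizability of $\Aflat$ into the dualizability of $\cV$ and the right adjunctibility of $\Ae$. The first is supplied by \cite{GS,BJS}, so the problem is to understand the second.

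Ha\"ioun solves it in three steps. He constructs the bimodules induced by arbitrary functors, checks that their central structures are compatible with the various compositions, and deduces the adjunctibility data of $\Ae$. He uses an interchange lemma of Lurie \cite{Lur} to reduce to three functors: $\eta$, the tensor product $T$, and its balanced version $T_{bal}:\cV\boxtimes_{\cV\boxtimes\cV}\cV\to\cV$. Finally, he recognizes rigidity as the adjunctibility of $T$, and treats $T_{bal}$ using the description of compact-projectives in relative tensor products from \cite[Section 4.2]{BJS}.

More recently, Scheimbauer, Steffens and Stewart \cite{SSS} studied adjoints of regular bimodules in a factorization algebra model of higher Morita categories. They show in particular that the regular module of an $\mathbb{E}_n$-algebra is $n$-times right adjunctible. For $n=2$ this corresponds to the first statement below. The other two statements concern adjoints one level higher, and the only earlier proof of them that we know is the one in \cite{Hai}.

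\subsection*{Results}

We prove the main theorem of \cite{Hai}.

\begin{theorem}[Ha\"ioun; Theorems \ref{thm:general} and \ref{thm:cp} below]\label{thm:main}
Let $\cV\in\BrTens$.
\begin{enumerate}
\item The object $\Aflat$ is 2-dualizable.
\end{enumerate}
Assume moreover that $\cV$ has enough compact-projectives.
\begin{enumerate}\setcounter{enumi}{1}
\item The object $\Aflat$ is non-compact-3-dualizable exactly when $\cV$ is cp-rigid.
\item The following are equivalent: $\Aflat$ is 3-dualizable; $\cV$ is cp-rigid and its unit is compact-projective; $\cV$ is the free cocompletion of a small rigid braided monoidal category.
\end{enumerate}
\end{theorem}

The proof rests on two observations.

First, a 1-morphism of $\BrTens$ is an algebra in a monoidal 2-category of bimodules, and $\Ae$ is the \emph{unit} algebra. So are its candidate adjoint $\Abar$ and the composite $\Ae\circ\Abar$. A bimodule out of a unit algebra is just a right module. The unit and counit of $\Ae\dashv\Abar$ can therefore be defined as free modules of rank one, and the snake identities hold because there is only one such module. This replaces the calculus of induced bimodules. It also shows directly that the same bimodule functor $T$ occurs twice in the adjunctibility data, so we do not need the interchange lemma.

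Second, $T$ and $T_{bal}$ are the unit and the multiplication of a single algebra, namely $\Id_\cV$. The unit law of this algebra forces $T_{bal}$ to have a right adjoint whenever $T$ does. This replaces the study of compact-projectives in relative tensor products. As a by-product, we obtain criteria that hold with no assumption on $\cV$ (Theorem \ref{thm:general}).

Besides standard category theory, we quote only Theorems \ref{thm:JFS} and \ref{thm:bulk}. Both are also inputs of \cite{Hai}, and we use them in the same way. The adjunctibility data we arrive at, and the idea of reading rigidity from $T$, are due to Ha\"ioun. We borrow the term ``regular'' from \cite{SSS}. The cancellation argument behind the second observation is a known tool for presentable module categories, compare \cite[Lemma 1.30]{Ram}.

\section{Relative and non-compact dualizability}\label{sec:dual}

We fix terminology and recall how dualizability of an arrow is tested. Let $\cC$ be a symmetric monoidal $(\infty,n)$-category.

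\subsection{Definitions}

Adjunctions between $k$-morphisms are taken in the appropriate homotopy bicategory, so the two snake composites only need to be equivalent to identities. For an object, a right adjoint is a dual, and the unit is the coevaluation.

\begin{definition}
Every morphism is 0-times right adjunctible. For $m\geq1$, a morphism is \emph{$m$-times right adjunctible} if it has a right adjoint whose unit and counit are $(m-1)$-times right adjunctible.

An object is \emph{$m$-dualizable} if it belongs to a symmetric monoidal subcategory in which objects have duals and $k$-morphisms have both adjoints for $k<m$. Following \cite{Hai}, it is \emph{non-compact-3-dualizable} if it is 2-dualizable and its coevaluation is twice right adjunctible.
\end{definition}

Adjunction data are unique up to equivalence, so these notions involve no choices. A 3-dualizable object is non-compact-3-dualizable.

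\subsection{Oplax arrows}

A $k$-morphism of the oplax arrow category $\cC^\to$ is a triple $x=(s,t,x^\#)$, made of two $k$-morphisms $s,t$ of $\cC$ and a $(k+1)$-morphism $x^\#$ relating them \cite[Definition 5.14]{JFS}. In particular, a 1-morphism $f:X\to Y$ of $\cC$ gives an object $f^\flat=(X,Y,f)$.

\begin{theorem}[{\cite[Theorem 7.6 and Proposition 7.13]{JFS}}]\label{thm:JFS}\leavevmode
\begin{enumerate}
\item The object $f^\flat$ is $m$-dualizable if and only if $f$ is $m$-times right adjunctible and $X,Y$ are $m$-dualizable.
\item For $k\geq0$, a $k$-morphism $x=(s,t,x^\#)$ has a right adjoint if and only if its three components do. Its unit then consists of the units of $s$ and $t$ and a mate of the counit of $x^\#$. Its counit consists of the counits of $s$ and $t$ and a mate of the unit of $x^\#$.
\end{enumerate}
\end{theorem}

Here a mate is, up to equivalence, the image under one of the equivalences of higher categories $\Hom(t\circ y,z)\simeq\Hom(y,t^R\circ z)$ or $\Hom(y,z\circ s)\simeq\Hom(y\circ s^R,z)$.

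\begin{corollary}\label{cor:nc}
Let $f:\one\to Y$ be such that $f^\flat$ is 2-dualizable, and let $c$ be the counit of $f\dashv f^R$. Then $f^\flat$ is non-compact-3-dualizable if and only if $Y$ is non-compact-3-dualizable and $c$ is twice right adjunctible.
\end{corollary}

\begin{proof}
Equivalences of higher categories preserve adjunctibility, so passing to a mate does too. By Theorem \ref{thm:JFS}.2 and induction on $m$, a morphism of $\cC^\to$ is thus $m$-times right adjunctible if and only if its three components are. Apply this with $m=2$ to the coevaluation of $f^\flat$, whose components are $\Id_\one$, the coevaluation of $Y$, and a mate of $c$.
\end{proof}

\section{Dualizability of the unit inclusion}\label{sec:unit}

After recalling the setting, we establish the properties of free modules of rank one that we need. We then apply them to $\Ae$.

\subsection{Cocomplete braided tensor categories}

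\subsubsection{Cocomplete categories}

Fix a field $\Bbbk$. Let $\Pr$ be the 2-category of locally presentable $\Bbbk$-linear categories and cocontinuous linear functors, with tensor product $\boxtimes$ and unit $\Vect$. Tensor products, relative or not, are generated under colimits by pure tensors. Every functor $F$ in $\Pr$ has an ordinary right adjoint $F^R$, which need not be cocontinuous. If the image of $F$ generates its target under colimits, then $F^R$ is conservative.

An object $p$ is \emph{compact-projective}, or \emph{cp}, if $\Hom(p,-)$ is cocontinuous. A category $\cV$ \emph{has enough cp} if these objects generate it under colimits. Equivalently, $\Free(\cV^{cp})\to\cV$ is an equivalence, where $\Free$ is the symmetric monoidal functor of free cocompletion. A tensor category is \emph{cp-rigid} if it has enough cp and each of them has a left and a right dual.

\subsubsection{The 4-category $\BrTens$}

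The objects of $\BrTens$ are the braided monoidal categories in $\Pr$. Given two of them, let $\Bim(\cV,\cW)$ be the 2-category of $\cV$-$\cW$-bimodules in $\Pr$. Since $\cV$ and $\cW$ are braided, it is monoidal. Its product $\odot$ is the tensor product relative to both actions, and its unit is the free bimodule $\cI=\cV\boxtimes\cW$.

The 3-category $\Hom_{\BrTens}(\cV,\cW)$ is the Morita category of $\Bim(\cV,\cW)$, see \cite[Theorem 1.3]{Hau} and \cite{JFS,BJSS}. Thus a 1-morphism is an algebra $\cB$ in $\Bim(\cV,\cW)$, with unit and multiplication
\[
e_\cB:\cI\to\cB,\quad v\boxtimes w\mapsto v\rhd\one\lhd w,
\qquad\qquad
m_\cB:\cB\odot\cB\to\cB .
\]
A 2-morphism $\cA\to\cB$ is an $\cA$-$\cB$-bimodule in $\Bim(\cV,\cW)$. The 3- and 4-morphisms are bimodule functors and their natural transformations. Both 1- and 2-morphisms compose by relative tensor product. Unpacking these definitions gives the central algebras and centered bimodules of \cite[Section 3]{BJS}, but we will not need to unpack them.

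For a 3-morphism $F$ between $\cA$-$\cB$-bimodules, the functor $F^R$ comes with \emph{comparison maps}
\begin{equation}\label{eq:comp}
\colim_j F^R(x_j)\to F^R(\colim_j x_j),\qquad
a\rhd F^R(x)\to F^R(a\rhd x),\qquad
F^R(x)\lhd b\to F^R(x\lhd b).
\end{equation}
By doctrinal adjunction \cite{Kel}, \emph{$F$ has a right adjoint in $\BrTens$ if and only if these maps are invertible.} The actions of $\cV$ and $\cW$ add no condition, because they factor through $e_\cA$.

\subsubsection{Earlier dualizability results}

\begin{theorem}[{\cite[Theorem 5.1]{GS}, \cite[Theorem 5.16]{BJS}}]\label{thm:bulk}
Every object of $\BrTens$ is 2-dualizable. Every cp-rigid object is 3-dualizable.
\end{theorem}

We always regard the tensor product $T:\cV\boxtimes\cV\to\cV$ as a $\cV$-$\cV$-bimodule functor for the outer actions, and its adjoints are taken in $\Bim(\cV,\cV)$. Its use as a test of rigidity comes from \cite{BZN,Gai}. We include a proof of the version we need.

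\begin{proposition}[{\cite[Proposition 4.1]{BJS}}]\label{prop:rigid}
Let $\cV\in\BrTens$ have enough cp. Then $T$ has a right adjoint if and only if $\cV$ is cp-rigid.
\end{proposition}

\begin{proof}
Suppose $T$ has a right adjoint, and let $p$ be cp. The functor $\Vect\to\cV$, $\Bbbk\mapsto p$, has a right adjoint in $\Pr$. Hence $p\boxtimes-:\cV\to\cV\boxtimes\cV$ has a right adjoint as a right $\cV$-module functor, and so does $T\circ(p\boxtimes-)=p\otimes-$. The monoidal category of right module endofunctors of $\cV$ is $\cV$ itself. So $p$ has a dual on one side, and on both sides since $\cV$ is braided.

Suppose $\cV$ is cp-rigid. The objects $p\boxtimes q$, for $p,q$ cp, are cp generators of $\cV\boxtimes\cV$. The functors $\Hom(p\boxtimes q,T^R(-))\simeq\Hom(p,-\otimes q^*)$ are cocontinuous, so $T^R$ is cocontinuous. The map $p\rhd T^R(x)\to T^R(p\otimes x)$ is invertible for $p$ cp, since for the appropriate dual $p^*$ it represents
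\[
\Hom(y,p\rhd T^Rx)\simeq\Hom(p^*\rhd y,T^Rx)\simeq\Hom(p^*\otimes Ty,x)\simeq\Hom(y,T^R(p\otimes x)).
\]
By cocontinuity it is invertible for every $p\in\cV$. The right action is treated in the same way.
\end{proof}

\subsection{Regular bimodules}

In this subsection $\cV$ and $\cW$ are arbitrary, and all modules are taken in $\Bim(\cV,\cW)$.

\begin{definition}
A 1-morphism $\cA:\cV\to\cW$ is a \emph{unit algebra} if the functor $e_\cA:\cV\boxtimes\cW\to\cA$ is an equivalence. A 2-morphism $\cM:\cA\to\cB$ between arbitrary 1-morphisms is \emph{regular} if $\cM\simeq\cB$ as a right $\cB$-module.
\end{definition}

\begin{lemma}\label{lem:regular}\leavevmode
\begin{enumerate}
\item Identity 2-morphisms, and the associators and unitors for the composition of 1-morphisms, are regular. Regular 2-morphisms are closed under composition and under whiskering by 1-morphisms.
\item Let $\cA,\cB:\cV\to\cW$, with $\cA$ a unit algebra. Up to equivalence, there is exactly one regular 2-morphism $r_\cB:\cA\to\cB$.
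\end{enumerate}
\end{lemma}

\begin{proof}
1. Identities, associators and unitors are induced by equivalences of algebras, so they are regular. If $\cM:\cA\to\cB$ and $\cN:\cB\to\cD$ are regular, then $\cM\odot_\cB\cN\simeq\cN\simeq\cD$ as right $\cD$-modules. If $\cB'$ is a 1-morphism out of $\cW$, then $\cM\boxtimes_\cW\cB'\simeq\cB\boxtimes_\cW\cB'$ as right $\cB\boxtimes_\cW\cB'$-modules. Whiskering on the other side is symmetric.

2. The algebra map $e_\cA$ identifies $\cA$ with the monoidal unit $\cI$. An $\cI$-$\cB$-bimodule is the same thing as a right $\cB$-module.
\end{proof}

\begin{lemma}\label{lem:adjoint}
The 2-morphism $r_\cB:\cI\to\cB$ has a right adjoint. The unit is $e_\cB$, as a morphism of $\Bim(\cV,\cW)$, and the counit is $m_\cB$, as a morphism of $\cB$-$\cB$-bimodules.
\end{lemma}

\begin{proof}
Let $\ell:\cB\to\cI$ be $\cB$ as a left module over itself. Then $\ell\circ r_\cB=\cB\odot_\cB\cB\simeq\cB$ and $r_\cB\circ\ell=\cB\odot\cB$. The snake identities are the unit laws $m_\cB\circ(e_\cB\odot\Id)\simeq\Id$ and $m_\cB\circ(\Id\odot e_\cB)\simeq\Id$.
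\end{proof}

\begin{lemma}\label{lem:cancel}
If $e_\cB$ is essentially surjective and has a right adjoint in $\Bim(\cV,\cW)$, then $m_\cB$ has a right adjoint as a morphism of $\cB$-$\cB$-bimodules.
\end{lemma}

\begin{proof}
Write $m=m_\cB$ and $i=\Id\odot e_\cB:\cB\to\cB\odot\cB$. The 2-functor $\cB\odot-$ preserves adjunctions, so $i$ has a right adjoint as a left $\cB$-module functor. Hence the first two maps of \eqref{eq:comp} are invertible for $i^R$. Since $e_\cB$ is essentially surjective, every pure tensor lies in the essential image of $i$. Hence $i^R$ is conservative.

Let $\gamma$ be one of the first two maps of \eqref{eq:comp} for $m^R$. The corresponding map for $(m\circ i)^R=i^R\circ m^R$ is the composite of $i^R(\gamma)$ with an invertible comparison map of $i^R$. This composite is invertible, because $m\circ i\simeq\Id$ as left module functors. So $i^R(\gamma)$ is invertible, and therefore $\gamma$ is. For the third map of \eqref{eq:comp}, use $e_\cB\odot\Id$ in place of $i$.
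\end{proof}

\subsection{Unit inclusion}

We now find the right adjunctibility data of $\Ae$ and read off the criteria.

\begin{definition}
Let $\cV\in\BrTens$ and let $\eta:\Vect\to\cV$ be its unit. The 1-morphisms $\Ae:\Vect\to\cV$ and $\Abar:\cV\to\Vect$ are both given by the tensor category $\cV$, on which $\cV$ acts by multiplication on the right and on the left respectively.
\end{definition}

\begin{proposition}\label{prop:data}
The 1-morphism $\Ae$ has right adjoint $\Abar$. The unit $u$ and the counit $c$ both have right adjoints, and:
\begin{enumerate}
\item $c$ is twice right adjunctible if and only if $T$ has a right adjoint;
\item $u$ is twice right adjunctible if and only if $T$ has a right adjoint and $\one\in\cV$ is cp.
\end{enumerate}
\end{proposition}

\begin{proof}
The four 1-morphisms
\[
\Id_\Vect=\Vect,\qquad \Ae=\cV,\qquad \Abar=\cV,\qquad \Ae\circ\Abar=\cV\boxtimes\cV
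\]
are unit algebras, since in each case the functor $e$ is the identity. By Lemma \ref{lem:regular}.2, there are regular 2-morphisms
\[
u:\Id_\Vect\to\Abar\circ\Ae
\qquad\text{and}\qquad
c:\Ae\circ\Abar\to\Id_\cV .
\]
By Lemma \ref{lem:regular}.1, the two snake composites $\Ae\to\Ae$ and $\Abar\to\Abar$ are regular. So are the identities, and the uniqueness in Lemma \ref{lem:regular}.2 gives the snake identities.

By Lemma \ref{lem:adjoint}, each of $u$ and $c$ has a right adjoint, whose unit and counit are the unit and the multiplication of its target algebra. These are:
\[
\begin{array}{c|c|c|c|c}
 & \text{target algebra} & \text{taken in} & \text{unit} & \text{multiplication}\\ \hline
u & \cV\boxtimes_\cV\cV\simeq\cV & \Pr & \eta & T\\
c & \Id_\cV=\cV & \Bim(\cV,\cV) & T & T_{bal}:\cV\odot\cV\to\cV
\end{array}
\]
In both rows, $T$ is the same morphism of $\Bim(\cV,\cV)$. It is essentially surjective, as $T(x\boxtimes\one)\simeq x$. So Lemma \ref{lem:cancel} shows that $T_{bal}$ has a right adjoint whenever $T$ does, which proves point 1. Point 2 follows from the first row, because $\eta^R=\Hom(\one,-)$.
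\end{proof}

\begin{theorem}\label{thm:general}
For every $\cV\in\BrTens$, the object $\Aflat$ is:
\begin{enumerate}
\item 2-dualizable;
\item non-compact-3-dualizable if and only if $\cV$ is non-compact-3-dualizable and $T$ has a right adjoint;
\item 3-dualizable if and only if $\cV$ is 3-dualizable, $T$ has a right adjoint and $\one$ is cp.
\end{enumerate}
\end{theorem}

\begin{proof}
The object $\cV$ is 2-dualizable by Theorem \ref{thm:bulk}. By Proposition \ref{prop:data}, $\Ae$ is twice right adjunctible, and it is 3-times right adjunctible exactly when $T$ has a right adjoint and $\one$ is cp. Theorem \ref{thm:JFS}.1 gives points 1 and 3. Point 2 is Corollary \ref{cor:nc} combined with Proposition \ref{prop:data}.1.
\end{proof}

\begin{theorem}\label{thm:cp}
If $\cV$ has enough cp, then statements 2 and 3 of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:rigid}, $T$ has a right adjoint if and only if $\cV$ is cp-rigid. In that case $\cV$ is 3-dualizable by Theorem \ref{thm:bulk}. Theorem \ref{thm:general} therefore says that $\Aflat$ is non-compact-3-dualizable exactly when $\cV$ is cp-rigid, and 3-dualizable exactly when in addition $\one$ is cp. It remains to compare this last condition with free cocompletions.

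Suppose that $\cV$ is cp-rigid and $\one$ is cp. Any dualizable $x$ is then cp, since $\Hom(x,-)\simeq\Hom(\one,-\otimes x^*)$. So the essentially small category $\cV^{cp}$ consists exactly of the dualizable objects, and is a rigid braided monoidal subcategory. Its inclusion extends to a braided monoidal functor $\Free(\cV^{cp})\to\cV$, which is an equivalence because $\cV$ has enough cp.

Conversely, suppose that $\cV$ is the free cocompletion of a small rigid braided monoidal category. Its unit is representable, hence cp. Representables are dualizable because the Yoneda embedding is monoidal. Every cp object is a retract of a finite sum of representables, so it is dualizable too.
\end{proof}

\end{document}
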